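\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbf T}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{On the homotopy type of the spaces of Morse functions\\ in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact manifold of dimension at least three. Let $F_p$ be the space of Morse functions on $M$ that have $p$ local minima and whose critical points of index at least two are fixed. We prove that, in degrees up to $p/8-2$, the space $F_p$ is the product of the space of $1$-forms with zeros of the same types and a space independent of $p$. For a three-dimensional handlebody the second factor is contractible, so Morse functions on it satisfy an $h$-principle in this range. As a result, the homotopy type of the space of ordered Morse functions with many extrema on any closed orientable $3$-manifold is described, in a linear range of degrees, in terms of the space of Heegaard surfaces.

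\medskip
{\bf Key words:} Morse function, $h$-principle, homotopy stability, handlebody, Heegaard splitting.

{\bf MSC-class:} 58E05, 57R45, 58K65, 57K30
\end{abstract}

\section{Introduction}

We study the homotopy type of the space of Morse functions with prescribed numbers of critical points on a compact manifold. On the circle this space is equivalent to a configuration space. On surfaces its components were found by Matveev and Sharko (see \cite{K0,Mak}). Kudryavtseva \cite{K1,K2} showed that it is equivalent to the product of a finite-dimensional polyhedron and the identity component of the diffeomorphism group.

Less is known in higher dimensions. The $h$-principles of Igusa, Vassiliev and Eliashberg--Mishachev \cite{Ig,Va,EM} concern functions whose critical points may be born and die. For Morse functions the $h$-principle in the $2$-jet space fails \cite{CL}. Perlmutter \cite{Pe} computed the classifying spaces of cobordism categories of manifolds with Morse functions, in which the manifold varies. In dimension three, a component of the space of Morse functions determines a Heegaard splitting \cite{Ta}, and the space of Heegaard surfaces was described by Johnson and McCullough \cite{JM}. We know of no earlier calculation of the higher homotopy groups of a space of Morse functions with many critical points on a fixed manifold of dimension at least three.

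Here we determine, in every dimension $n\ge3$ and in a linear range of degrees, how the homotopy type depends on the number of local minima. In dimension three we obtain the whole homotopy type in that range, for handlebodies and for ordered functions on closed manifolds. As on the circle, the answer is built from configuration spaces, but one must also record the direction of the differential between the critical points.

The proof compares a resolution of the space of functions with a resolution of the space of $1$-forms. Such resolutions are the usual tool in homological stability \cite{GRW}. Their use for the fibre of a comparison map is in the spirit of stability for Volodin's $K$-theory \cite{Su}. The passage to a space in which zeros may annihilate goes back to McDuff \cite{Mc}. Section \ref{sec:E} relies on the methods of Cerf \cite{Ce} and the theorems of Hatcher \cite{H1,H2}.

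\begin{Def}\label{def:main}
Let $M$ be a compact connected smooth manifold of dimension $n\ge3$. Fix a Morse function $f_*$ that vanishes on $\partial M$ and has positive outward derivative there. Let $Z$ be the set of its critical points of index at least $2$.

(A) At a zero of a $1$-form $\alpha$, its derivative is the bilinear form $L(v,w)=(\nabla_v\alpha)(w)$. All our $1$-forms restrict to zero on $\partial M$, are positive on outward vectors, and vanish on $Z$ with derivative equal to the Hessian of $f_*$. All our functions vanish on $\partial M$ and have such a differential. Zeros outside $Z$ are called \emph{free}.

(B) A free zero is \emph{admissible} if $L(v,v)$ is positive definite on some hyperplane. It is a \emph{source} if $L(v,v)$ is positive definite. It is a \emph{saddle} if it is admissible and $\det L<0$. Sources and saddles are \emph{regular}, and the other admissible zeros are \emph{singular}.

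(C) Let $\X$ be the space of forms whose free zeros are admissible. Let $\F_p\subset\X$ consist of the forms that have only regular free zeros and exactly $p$ sources. Put
$$\E=\{f\mid df\in\X\},\qquad F_p=\{f\mid df\in\F_p\}.$$
All spaces carry the $C^\infty$-topology.
\end{Def}

Thus $F_p$ is the space of Morse functions with $p$ local minima and with fixed critical points of index at least $2$. The number $q$ of saddles is determined by the Euler characteristic, and $q\ge p-1$. In $\E$, minima and saddles may collide and cancel.

\begin{Rem}\label{rem:formal}
The space $\F_p$ is an object of ordinary homotopy theory. The possible derivatives at a source form a convex set, and those at a saddle form a space equivalent to $\mathbb{RP}^{n-1}$. So, up to homotopy, $\F_p$ fibres over the space of configurations of $p$ points and $q$ points with tangent lines. The fibre is a space of sections of the cotangent sphere bundle over the complement of small balls, with prescribed boundary values. Unlike a section of the bundle of Morse $2$-jets \cite{CL}, an element of $\F_p$ has exactly the prescribed number of zeros.
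\end{Rem}

The results are stated in \S\ref{sec:results}. In \S\ref{sec:tubes} we construct the maps that insert a minimum and a saddle, and in \S\ref{sec:stab} we prove that they are highly connected. The product decomposition is proved in \S\ref{sec:split}. The space $\E$ is computed for discs and handlebodies in \S\ref{sec:E}.

\section{Precise statements of the main results}\label{sec:results}

\begin{Thm}\label{thm:A}
Let $k\ge0$ and $p\ge8k+16$. Then the map
$$F_p\to\F_p\times\E,\qquad f\mapsto(df,f),$$
is bijective on $\pi_0$ and induces isomorphisms on $\pi_i$ for $i\le k$ at all base points.
\end{Thm}

In particular, on every manifold the map $d\colon F_p\to\F_p$ is split surjective on these homotopy groups. In these degrees its homotopy fibre does not depend on $p$.

\begin{Thm}\label{thm:B}
Suppose that $Z=\varnothing$.

{\rm(A)} If $M=D^n$, then $\E$ is weakly equivalent to $F_1(D^n)$, that is, to the pseudo-isotopy space of $S^{n-1}$.

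{\rm(B)} If $M=V$ is an orientable three-dimensional handlebody of any genus, then $\E$ is weakly contractible. Hence $d\colon F_p(V)\to\F_p(V)$ is $(k+1)$-connected for $p\ge8k+16$.
\end{Thm}

\begin{Cor}
Prescribe the positions and Hessians of $p\ge8k+16$ minima and of the saddles in $V$, and let $V^\circ$ be the complement of small balls around them. The normalized gradient defines a $(k+1)$-connected map from the space of Morse functions with these data to the space of maps $V^\circ\to S^2$ with the corresponding boundary values.
\end{Cor}

This is Theorem \ref{thm:B}(B) restricted to a fibre of the fibration in Remark \ref{rem:formal}.

Now let $M$ be a closed connected orientable $3$-manifold. Call a Morse function \emph{ordered} if it is negative at its critical points of index $0,1$ and positive at those of index $2,3$. Its zero level is a cooriented Heegaard surface. Let $F^{\rm ord}_{p,g,r}$ be the space of ordered functions with $p$ minima, $r$ maxima and zero level of genus $g$. No critical points are fixed here.

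Let $\F^{\rm ord}_{p,g,r}$ be the space of triples $(\Sigma,\alpha_-,\alpha_+)$, where $\Sigma$ is a cooriented Heegaard surface of genus $g$ with sides $V_-,V_+$, and $\alpha_-\in\F_p(V_-)$, $\alpha_+\in\F_r(V_+)$.

\begin{Cor}\label{cor:closed}
If $\min(p,r)\ge8k+16$, then the map
$$F^{\rm ord}_{p,g,r}\to\F^{\rm ord}_{p,g,r},\qquad f\mapsto\bigl(f^{-1}(0),\ df|_{V_-},\ -df|_{V_+}\bigr),$$
is $(k+1)$-connected.
\end{Cor}

Indeed, both spaces fibre over the space of Heegaard surfaces by isotopy extension. The possible jets along $\Sigma$ form a convex set, so the fibre of $F^{\rm ord}_{p,g,r}$ is equivalent to $F_p(V_-)\times F_r(V_+)$. Now apply Theorem \ref{thm:B}(B). For $g\ge2$, the homotopy groups of the base are given in \cite{JM} in terms of $\mathrm{Diff}(M)$ and the Goeritz group.

\begin{Rem}
These results say nothing about functions with few extrema, such as minimal Morse functions. For non-ordered functions on a closed $3$-manifold, Theorem \ref{thm:A} applies, but we do not compute the factor $\E$. We do not claim that the slope $1/8$ is optimal.
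\end{Rem}

\subsection{Conventions and standard tools}

\emph{Equivalence} means weak homotopy equivalence. Homotopy groups are tested on smooth compact families. Forms and functions with a zero of infinite multiplicity form a set of infinite codimension, and we discard them. We use the following facts.

\begin{itemize}
\item[(C1)] A Serre microfibration with $m$-connected fibres is $(m+1)$-connected \cite[Proposition 2.6]{GRW}. We call extra data a \emph{contractible choice} if forgetting them is a microfibration with contractible fibres. Nonempty convex sets of data that can be continued locally in families are of this kind.
\item[(C2)] A levelwise $m$-connected map of semi-simplicial spaces has $m$-connected realization. If all face maps induce equivalences on the homotopy fibres of a semi-simplicial map, then its realization has the same homotopy fibres \cite[\S2]{ERW}.
\item[(C3)] The map $d$ commutes with diffeomorphisms supported in $\operatorname{int}M\setminus Z$. By isotopy extension, its homotopy fibres are the same whether the free zeros, or auxiliary embedded balls, are fixed or allowed to move.
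\item[(C4)] The Morse functions for which a given vector field is gradient-like form a convex set. They realize all critical values that increase along the trajectories joining critical points \cite[\S4]{Mi}.
\end{itemize}

\section{Construction of the insertion maps}\label{sec:tubes}

\begin{Def}
(A) Put $J=[-1,1]$ and $D=D^{n-1}$, with coordinates $x$ and $y$. A \emph{tube} is an embedding of $J\times D$ in $\operatorname{int}M\setminus Z$, taken up to $O(1)\times O(n-1)$. Its \emph{axis} is $J\times0$, its \emph{ends} are $(\pm1,0)$, and its \emph{slices} are the discs $x\times D$. A \emph{subtube} is the rescaled restriction to $J'\times\lambda D$, where $J'\subset\operatorname{int}J$ and $\lambda<1$.

(B) A form $\alpha$ is \emph{adapted} to a tube if two conditions hold.
\begin{itemize}
\item Its restriction to each slice vanishes at the centre, has positive definite derivative there, and is positive on the radial field $y\partial_y$ elsewhere.
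\item Its restriction to the axis, called the \emph{profile}, is nonzero at the ends.
\end{itemize}
An end is \emph{low} if the profile is positive on the inward direction there, and \emph{high} otherwise. A function $f$ is \emph{adapted} if $df$ is adapted and, when low ends exist, $f$ attains its minimum over the tube exactly at the low ends.

(C) A profile is \emph{reduced} if the tube contains at most one zero, and this zero is regular. With $0$, $1$ or $2$ low ends, a reduced profile has one source, no zero or one saddle, respectively.

(D) A \emph{system} is a finite, possibly empty, set of disjoint tubes. Write $\bS<\T$ if every tube of $\bS$ is a subtube of a tube of $\T$.
\end{Def}

The zeros of an adapted form in the tube are the zeros of its profile, and they are all admissible. Once the types of the ends are fixed, adaptedness is a convex condition.

Consider a chain of systems $\T_\bullet=(\T_0<\dots<\T_j)$. Let $\X(\T_\bullet)$ be the space of forms in $\X$ that are adapted to all these tubes and have all their singular zeros inside $\T_0$. Define $\E(\T_\bullet)$ in the same way for functions. Let $\Phi(\alpha;\T_\bullet)$ be the homotopy fibre of $d\colon\E(\T_\bullet)\to\X(\T_\bullet)$ over $\alpha$. For the empty system and $\alpha\in\F_p$, this is the homotopy fibre $\Phi(\alpha)$ of $F_p\to\F_p$.

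\begin{Lem}\label{lem:fill}
{\rm(a)} The map $\Phi(\alpha;\T_\bullet)\to\Phi(\alpha;\T_j)$ is an equivalence.

{\rm(b)} In each of $\X(\T_\bullet)$ and $\E(\T_\bullet)$, the elements with reduced profiles in $\T_0$ form an equivalent subspace. A form can be moved into this subspace by changing it only inside $\T_0$.
\end{Lem}

\begin{proof}
The \emph{exterior} of an element is its restriction to the closure of the complement of $\T_j$. Its \emph{pattern} records the types of the ends of the smaller tubes and the positions of the sources and saddles in $\T_j\setminus\T_0$. The elements with given exterior and pattern form a convex set.

We claim that this set is nonempty whenever the pattern is compatible with the types of the ends of $\T_j$. For forms, choose a profile with the required zeros and signs, and extend it over the slices.

For functions it is enough to choose the values on the axis suitably, since they can then be extended by a function increasing along the radii. Fix a tube of $\T_j$. Choose an interval $I$ lying above the value at the low ends, and below the values at the high ends and on $J\times\partial D$. Let the function take values in $I$ on the axis, except near the ends. On each maximal subtube, let it take values in a very short subinterval of $I$. Monotonicity between zeros imposes inequalities only between the subintervals of neighbouring subtubes, and these can be satisfied. Put the low ends of each subtube at the bottom of its subinterval, and repeat the construction inside it.

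Thus each of our spaces is equivalent to a space of pairs (exterior, pattern), and the patterns are the same for forms and for functions. This proves (a). For (b), add to the pattern the position of the zero, if there is one, in each tube of $\T_0$. This is a contractible choice. For forms, the deformation inside $\T_0$ is linear interpolation.
\end{proof}

For $\alpha\in\X(\bS<\T)$ we obtain a \emph{restriction map}
$$\Phi(\alpha;\T)\simeq\Phi(\alpha;\bS<\T)\longrightarrow\Phi(\alpha;\bS).$$
By Lemma \ref{lem:fill}(a) for chains of three systems, restriction maps are compatible with composition up to homotopy.

\begin{Lem}\label{lem:red}
If all profiles of $\alpha\in\X(\T)$ in $\T$ are reduced, then the restriction map $\Phi(\alpha;\T)\to\Phi(\alpha)$ is an equivalence.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:fill}(b) and (C3), the space $\Phi(\alpha;\T)$ is the homotopy fibre of $d$ on pairs consisting of a function or form and a movable adapted system with reduced profiles. The \emph{centre} of a tube is its zero, or its midpoint if it has no zero. Shrinking the tubes towards their centres shows that they may be replaced by their germs. For a function with a saddle at the centre, we keep the two low ends on one level while shrinking.

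The space of functions with germs is the pullback along $d$ of the space of forms with germs. The latter is a Serre fibration over $\F_p$. Indeed, a germ adapted to a form $\beta$ is obtained by the following successive choices:
\begin{itemize}
\item the centre;
\item the hyperplane tangent to the slice, which is $\ker\beta$ if $\beta\neq0$ there, is arbitrary at a source, and is any positive hyperplane at a saddle;
\item the foliation by slices, subject to an open convex condition on its $2$-jet;
\item the coordinates.
\end{itemize}
The axis is determined by the foliation, by the implicit function theorem. So the homotopy fibres agree.
\end{proof}

For $\alpha\in\X(\T)$, let $\rho(\T)$ be the number of sources left after the profiles in $\T$ are replaced by reduced ones. An \emph{insertion of level $p$} is a restriction map $\Phi(\alpha;T)\to\Phi(\alpha)$, where $\alpha\in\F_p$ and $T$ is a single tube containing two or three zeros. Then $\rho(T)=p-1$. By the two lemmas, the domain of this map is a homotopy fibre of $F_{p-1}\to\F_{p-1}$.

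\begin{Cor}\label{cor:comp}
The restriction map for $\bS<\T$ is equivalent to a composite of insertions of levels $\rho(\T)+1,\dots,\rho(\bS)$. In particular, it is an equivalence if $\rho(\T)=\rho(\bS)$.
\end{Cor}

\begin{proof}
Make the profiles in $\bS$ reduced. By Lemma \ref{lem:red} we may then take $\bS=\varnothing$. If the profiles in $\T$ are reduced, apply Lemma \ref{lem:red} again. Otherwise factor the map through a subtube containing two zeros, and use induction.
\end{proof}

\section{The stability theorem}\label{sec:stab}

\begin{Thm}\label{thm:stab}
Let $k\ge-1$ and $p\ge8k+17$. Then every insertion of level $p$ has $k$-connected homotopy fibres.
\end{Thm}

\begin{proof}
We use induction on $k$.

\medskip
{\it Step 1} (edges). Call a form \emph{flexible} if its kernel is bracket-generating at all interior points where the form is nonzero. At a point where this fails there is a formal integral hypersurface. The vanishing of a $1$-form on a hypersurface gives $n-1\ge2$ equations for one unknown function. Hence non-flexible forms have infinite codimension.

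For a flexible form, any two points of a connected open set without zeros are joined in that set by an arc on which the form is positive. Indeed, any two points are joined by a curve tangent to the kernel, by Chow's theorem \cite{Mo}. Such a curve can be approximated by positive curves, so the set reachable from the first point is dense. It therefore meets the open set from which the second point is reachable.

An \emph{edge} of $\alpha\in\F_p$ is an embedded arc that joins two sources through a saddle, contains no other zeros, and satisfies two conditions:
\begin{itemize}
\item $\alpha$ is positive on its two halves, oriented towards the saddle;
\item at the saddle, $L$ is positive definite on $\ker L(v,\cdot)$, where $v$ is tangent to the arc.
\end{itemize}
An edge, slightly prolonged, is the axis of an adapted tube with two high ends. The slices must be tangent to $\ker\alpha$ along the axis and bent sufficiently strongly, so this tube is a contractible choice. We call it an \emph{edge tube}.

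It suffices to treat insertions defined by edge tubes. To see this, perturb $\alpha$ to a flexible form, moving the axis with it. A tube containing saddle, source, saddle has a subtube with two zeros. A tube with two zeros has a subtube that lies in an edge tube, obtained by continuing the low end down to another source. By Corollary \ref{cor:comp}, nested tubes with the same $\rho$ define equivalent insertions.

\medskip
{\it Step 2} (two resolutions). By (C3), fix the positions of the sources and saddles. Let $U\subset\F_p$ and $F\subset F_p$ be the resulting subspaces. For a finite set $\Gamma$ of pairwise disjoint arcs, let $U_\Gamma\subset U$ and $F_\Gamma\subset F$ be the open subsets on which all arcs of $\Gamma$ are edges. By Step 1, (C3) and Lemma \ref{lem:fill}(a), the homotopy fibre of $F_\Gamma\to U_\Gamma$ is $\Phi(\alpha;\T_\Gamma)$, where $\T_\Gamma$ is a system of edge tubes.

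Regard the set of all arcs as discrete, and order it arbitrarily. The spaces $\coprod_{|\Gamma|=j+1}U_\Gamma$ and $\coprod_{|\Gamma|=j+1}F_\Gamma$ form semi-simplicial spaces $U_\bullet$ and $F_\bullet$. We claim that
\begin{equation}\label{eq:conn}
|U_\bullet|\to U\ \text{ is $(k+2)$-connected},\qquad |F_\bullet|\to F\ \text{ is $(k+1)$-connected}.
\end{equation}

Both maps are microfibrations. The fibre over $\alpha$ is the flag complex $K(\alpha)$ whose simplices are sets of disjoint edges. Put $\nu=3k+7$, and suppose that $\alpha$ has $\nu$ disjoint edges. We show that $K(\alpha)$ is then $(k+1)$-connected, by the argument for grounded complexes in \cite{BF}.

Given a finite subcomplex, perturb the $\nu$ edges so that they meet its arcs only at zeros. This is possible because $n\ge3$. Let $\Delta$ be the simplex they span. Each vertex of the subcomplex is adjacent to all but at most three vertices of $\Delta$. So for a simplex $\tau$ of the subcomplex with at most $k+2$ vertices, the face $\Delta_\tau$ of common neighbours is nonempty. Move the barycentre of each such $\tau$ linearly to that of $\Delta_\tau$. This deforms the $(k+1)$-skeleton of the subcomplex into $\Delta$, as required.

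The forms with $\nu$ disjoint edges form an open set $U'$. It contains all flexible forms, since $p\ge2\nu$ and $q\ge\nu$. Hence $U'\cap U_\Gamma\to U_\Gamma$ is an equivalence for every $\Gamma$, including $\Gamma=\varnothing$. The first half of \eqref{eq:conn} follows from (C1) and (C2).

\medskip
{\it Step 3} (edges of functions). For $f\in F$, let $c$ be the minimum of $f$ on $Z\cup\partial M$. Let $F'\subset F$ be the open set of functions such that
\begin{itemize}
\item at most $k+1$ saddles have value at least $c$;
\item the saddles have at least $q-k-1$ distinct values.
\end{itemize}

Every $f\in F'$ has $\nu$ disjoint edges. Indeed, as the level rises, components of the sublevel set merge $p-1$ times. At least $p-k-2$ of the merges occur below $c$, and they occupy at least $p-2k-3$ distinct levels. On each of these levels $t$, choose a saddle that joins two different components of $\{f<t\}$.

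Just below $t$, each of the two components is a connected $1$-handlebody. Its boundary is connected, since $n\ge3$. A generic ascending trajectory from any of its minima reaches that boundary, and in a collar it can be steered to the saddle. So the chosen saddle lies on an edge joining any prescribed minimum of the first component to any prescribed minimum of the second.

Proceed upwards, always choosing endpoints of the paths already built. We obtain $p-2k-3\ge2\nu$ edges, which in general position form a disjoint union of paths. Every other edge of these paths gives at least $\nu$ disjoint edges.

Next, $F'\cap F_\Gamma\to F_\Gamma$ is $(k+1)$-connected for every $\Gamma$, including $\Gamma=\varnothing$. Take a family in $F_\Gamma$ with at most $k+1$ parameters. Choose gradient-like fields for which the arcs of $\Gamma$ consist of trajectories, and which are otherwise generic. A descending separatrix fails to end at a minimum only in positive codimension, and these conditions are independent for different saddles. So at each parameter value, all but at most $k+1$ saddles have both separatrices ending at minima.

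Such a saddle, with its separatrices and their minima, is a repeller. Hence there is a bump function $\psi\ge0$, supported near this set and equal to $1$ on a neighbourhood of it, that does not increase along the field. The same holds at nearby parameter values. Subtract large multiples of such functions, using a partition of unity in the parameter. The same fields remain gradient-like, so the edges of $\Gamma$ are preserved. No saddle is raised, and $c$ is unchanged. In this way the first condition in the definition of $F'$ is achieved, and it is never destroyed where it already held. The second condition is then achieved by general position.

By Step 2 the resolution restricted to $F'$ is $(k+2)$-connected. Together with (C2), this gives the second half of \eqref{eq:conn}.

\medskip
{\it Step 4} (comparison of two edges). Fix $f\in F$. Let $Y_\Gamma$ and $W_\Gamma$ be the homotopy fibres of $F_\Gamma\to F$ and $U_\Gamma\to U$ over $f$ and $df$. By \eqref{eq:conn}, the space $|Y_\bullet|$ is $k$-connected and $|W_\bullet|$ is $(k+1)$-connected.

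A point of $W_\Gamma$ determines a form $\alpha\in U_\Gamma$ and a point of $\Phi(\alpha)$. The homotopy fibre $G_\Gamma$ of $Y_\Gamma\to W_\Gamma$ over it is the corresponding homotopy fibre of $\Phi(\alpha;\T_\Gamma)\to\Phi(\alpha)$. We must prove that $G_a$ is $k$-connected for every single edge $a$, at every point of $W_a$ and for every $f$.

Let $\Gamma=\{a,b\}$. Within a component of $W_\Gamma$ we may assume that $\alpha$ is flexible. Join an endpoint of $a$ to an endpoint of $b$ by an edge through a third saddle, so that the union is a smooth embedded arc. It is the axis of an adapted tube $T$ with seven zeros, numbered in order. Let $G$ be the homotopy fibre of $\Phi(\alpha;T)\to\Phi(\alpha)$. Choose a zigzag of subtubes containing the zeros
$$\{1,2,3\}\supset\{2,3\}\subset\{2,3,4\}\supset\{3,4\}\subset\dots\supset\{5,6\}\subset\{5,6,7\}.$$
All of them have $\rho=p-1$. Corollary \ref{cor:comp} therefore gives the following.

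\begin{itemize}
\item[$(*)$] There is an equivalence $G_a\simeq G_b$ that commutes up to homotopy with the maps $G\to G_\Gamma\to G_a$ and $G\to G_\Gamma\to G_b$. The homotopy fibres of $G\to G_\Gamma$ are those of an insertion of level $p-2$.
\end{itemize}

This settles the case $k=-1$. By $(*)$, nonemptiness of $G_a$ is a locally constant condition on the connected space $|W_\bullet|$. It holds somewhere, since $|Y_\bullet|\ne\varnothing$.

\medskip
{\it Step 5} (the inductive step). Let $k\ge0$. By induction, insertions of level at least $p-8$ have $(k-1)$-connected fibres. So for $|\Gamma|\le4$ the space $G_\Gamma$ is $(k-1)$-connected. Moreover, the maps $G_\Gamma\to G_{\Gamma'}$ for $\varnothing\neq\Gamma'\subset\Gamma$, and the map $G\to G_\Gamma$ in $(*)$, are $k$-connected.

Put $A_\Gamma=\widetilde H_k(G_\Gamma)$, a local system on $W_\Gamma$. All these maps are surjective on $\widetilde H_k$. By $(*)$, the kernel of $A_\Gamma\to A_a$ is the same for all $a\in\Gamma$. Let $Q_\Gamma$ be the quotient of $A_\Gamma$ by this kernel. The face maps induce isomorphisms between the $Q_\Gamma$. So they define a local system on the $2$-skeleton of $|W_\bullet|$. This skeleton is simply connected, so the system is constant, with fibre $Q\cong A_a$.

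Consider the spectral sequence
$$E^1_{j,t}=\bigoplus_{|\Gamma|=j+1}H_t(W_\Gamma,Y_\Gamma)\ \Longrightarrow\ H_{j+t}(|W_\bullet|,|Y_\bullet|).$$
For $j\le1$ we have $H_{k+1}(W_\Gamma,Y_\Gamma)=H_0(W_\Gamma;A_\Gamma)$. Hence $E^2_{0,k+1}$ surjects onto $Q$.

For $j\ge2$ and $|\Gamma|=j+1$, the space $G_\Gamma$ is a fibre of a composite of insertions of levels at least $p-j$. Since $p-j\ge8(k+1-j)+17$, it is $(k+1-j)$-connected by induction. Thus $E^1_{j,k+2-j}=0$ for $j\ge2$. It follows that $E^2_{0,k+1}$ embeds in $H_{k+1}(|W_\bullet|,|Y_\bullet|)$, which is zero. So $\widetilde H_k(G_a)=0$. For $k\ne1$ this finishes the step, by the Hurewicz theorem.

Let $k=1$. By $(*)$, the kernel of $\pi_1G_\Gamma\to\pi_1G_a$ is also independent of $a\in\Gamma$. For $|\Gamma|\le4$, kill this kernel and the higher homotopy groups of $G_\Gamma$, fibrewise over $W_\Gamma$. On $3$-skeleta we obtain a factorization $Y_\bullet\to Y'_\bullet\to W_\bullet$. By (C2), the realization of the second map has fibre $K(\pi_1G_a,1)$. Its base is $2$-connected, so $\pi_1|Y'_\bullet|=\pi_1G_a$. The first map is levelwise $1$-connected, so this group is a quotient of $\pi_1|Y_\bullet|=1$.
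\end{proof}

\section{Proof of the product decomposition}\label{sec:split}

We prove Theorem \ref{thm:A} in four steps.

\medskip
{\it Step 1} ($\X$ is contractible). By linear interpolation, a compact family in $\X$ can be made equal to $df_*$ near $Z\cup\partial M$. Elsewhere, $\X$ is defined by an open relation on $1$-jets $(\xi,L)$ of forms: either $\xi\neq0$, or $L$ is positive definite on some hyperplane. The fibre of this relation is contractible: first add a large positive definite form to $L$, and then contract linearly. So the space of formal solutions is contractible.

By Gromov's convex integration theorem \cite[\S2.4]{Gr}, an open ample relation satisfies the relative parametric $h$-principle. Ampleness means that if $L(v,\cdot)$ is fixed for all $v$ in a hyperplane $H$, then each component of the set of allowed completions has the whole affine space as its convex hull. We need only check this for $\xi=0$.

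The quadratic form $L(v,v)$ then has a fixed restriction to $H$, and its last row is free. If the restriction is positive definite, every completion is allowed. If it has fewer than $n-2$ positive eigenvalues, none is. In the remaining case, complete the squares. A completion is allowed exactly when
$$\begin{pmatrix}a&b\\ b&e\end{pmatrix}$$
has a positive eigenvalue. Here $a\le0$ is fixed, $b$ is a free entry, and $e$ is the last diagonal entry minus a quadratic function of the other free entries. This set is connected, as one sees by increasing $e$. For any values of the other entries it contains all completions with $|b|$ large. So the relation is ample, and $\X$ is weakly contractible.

\medskip
{\it Step 2} (many sources). Let $\X^p\subset\X$ and $\E^p\subset\E$ be the open subsets of elements with at least $p$ sources. These inclusions are equivalences. Indeed, all members of a compact family are nonzero at some point close to $Z\cup\partial M$. Choose a family of small adapted tubes at this point, and deform their profiles so as to create $p$ sources. This deformation stays in $\X$, respectively $\E$, and destroys no source.

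\medskip
{\it Step 3} (resolution by tubes). Let $\X_j$ be the space of pairs $(\alpha,\T_0<\dots<\T_j)$ such that $\alpha\in\X(\T_\bullet)$ has at least $p$ sources outside $\T_j$. The tubes are allowed to vary. Define $\E_j$ in the same way. We claim that
\begin{equation}\label{eq:res}
|\X_\bullet|\to\X^p\quad\text{and}\quad|\E_\bullet|\to\E^p\quad\text{are equivalences.}
\end{equation}

Both maps are microfibrations. When the form varies, translate each slice so that its centre follows the zero of the restricted form. For functions, also adjust two low ends so that they stay on one level. These operations are compatible with passing to subtubes.

Now consider a fibre. At a singular zero, $L(v,v)$ has exactly $n-1$ positive eigenvalues, so the positive hyperplanes form a contractible space. Hence the space of germs of adapted tubes at this zero, taken up to rescaling, is contractible. All the systems in a chain determine the same germs at the singular zeros.

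Given a compact family of chains, take sufficiently small subtubes around the singular zeros. They form a system smaller than every member of the chain, and for a compact family they can be chosen to depend only on the germs. Thus the family can be deformed to a family of small systems, and then contracted together with the germs. If there are no singular zeros, the small system is empty. So the fibres are contractible, and \eqref{eq:res} follows from (C1).

\medskip
{\it Step 4.} By (C3) and Lemma \ref{lem:fill}(a), the homotopy fibre of $\E_j\to\X_j$ is $\Phi(\alpha;\T_j)$. On these fibres, the last face map induces a restriction map, and the other face maps induce equivalences.

By Corollary \ref{cor:comp}, the restriction map is a composite of insertions of levels at least $p+1\ge8k+17$. By Theorem \ref{thm:stab}, it induces isomorphisms on $\pi_i$ for $i\le k$.

Apply (C2) to the fibrewise $k$-th Postnikov truncations of the maps $\E_j\to\X_j$. We find that, for $\alpha\in\F_p$, the map from $\Phi(\alpha)$ to the homotopy fibre of $|\E_\bullet|\to|\X_\bullet|$ induces isomorphisms on $\pi_i$ for $i\le k$. By Steps 1--3, the latter fibre is equivalent to $\E$.

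So $F_p\to\F_p\times\E$, viewed as a map over $\F_p$, induces isomorphisms on the homotopy groups of the fibres in degrees at most $k$. The five lemma proves Theorem \ref{thm:A}. \qed

\section{The space $\E$ for discs and handlebodies}\label{sec:E}

\subsection{Discs and products}

Let $\Sigma$ be a compact connected manifold, possibly with boundary, and put $I=[0,1]$. Let $\E(\Sigma\times I)$ be the space of functions that equal the projection near the boundary, take values in $(0,1)$ in the interior, and have only admissible critical points. Define $F_p(\Sigma\times I)$ accordingly. Section \ref{sec:tubes} and Step 3 of \S\ref{sec:split} apply to these spaces without change.

\begin{Pro}\label{pro:tree}
The inclusions $F_1(D^n)\subset\E(D^n)$ and $F_0(\Sigma\times I)\subset\E(\Sigma\times I)$ are equivalences.
\end{Pro}

\begin{proof}
Let $N$ be $D^n$ or $\Sigma\times I$, and put $m_0=1$ or $m_0=0$ respectively.

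\medskip
{\it Step 1} (a filtration). Use the resolution \eqref{eq:res} with $p=0$, so that $|\E_\bullet|\simeq\E(N)$. Let $B_m$ be the realization of the chains all of whose systems have $\rho\le m$. Let $C_m$ be the realization of those all of whose systems have $\rho=m$.

The number $\rho$ does not increase along a chain. Hence $B_m$ is the homotopy pushout of $B_{m-1}\leftarrow P_m\to C_m$. Here $P_m$ is the realization of the bi-semi-simplicial space of chains that have a nonempty initial part with $\rho=m$ and a nonempty final part with $\rho<m$.

By Lemma \ref{lem:fill}(b), in both $C_m$ and $P_m$ we may restrict to functions with reduced profiles in the smallest system. These are exactly the functions in $F_m$. For them, the empty system can be put in front of every chain. Therefore $C_m\simeq F_m$ and $P_m\simeq|\mathcal L_\bullet|$, where $\mathcal L_\bullet$ consists of functions $f\in F_m$ with chains of adapted systems having $\rho<m$.

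Since $B_{m_0}\simeq F_{m_0}$, it remains to show that $|\mathcal L_\bullet|\to F_m$ is an equivalence for $m>m_0$. Deleting the tubes that contain at most one zero is a retraction of $\mathcal L_\bullet$. It is homotopic to the identity, by comparison with slightly shrunken systems. So we may assume that every tube contains at least two zeros.

\medskip
{\it Step 2} (the spine). Equip $f\in F_m$ with a gradient-like field $X$ whose derivative at each minimum is the identity. This is a convex choice. Near a minimum, $X$ is smoothly linearizable, so its trajectories there are rays.

The \emph{spine} of $X$ is the graph formed by the critical points and the descending separatrices of the saddles. For $N=\Sigma\times I$, add one vertex representing $\Sigma\times0$. The spine is connected and has one more vertex than it has edges. So it is a tree.

A \emph{string} is an embedded path in the spine, with at least one edge, each of whose edges joins a saddle to a minimum. Let $\mathcal C(X)$ be the poset of nonempty disjoint unions of strings, ordered by inclusion. We claim that it is contractible.

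Every minimum receives at least one separatrix. For $N=D^n$ there are $2m-2$ separatrices. For $N=\Sigma\times I$ there are $2m$, and at least one of them ends on $\Sigma\times0$. So some minimum receives exactly one separatrix $e$.

For every $c\in\mathcal C(X)$, the union $c\cup e$ also belongs to $\mathcal C(X)$. Indeed, the saddle of $e$ has only one other descending separatrix, and the minimum of $e$ meets no other edge. The inclusions $c\subset c\cup e\supset e$ contract the poset.

Strings persist when $X$ is perturbed. Let $\mathcal C_j$ be the space of pairs $(f,X)$ with a flag $c_0\subseteq\dots\subseteq c_j$ in $\mathcal C(X)$. By (C1), the map $|\mathcal C_\bullet|\to F_m$ is an equivalence.

\medskip
{\it Step 3} (strings and tubes). Call a flag \emph{straight} if, at each minimum interior to a string of $c_j$, the two rays are opposite. Straight flags form an equivalent subspace of $\mathcal C_j$. Indeed, pairs of distinct points of a sphere retract onto antipodal pairs, and we can realize this retraction by twisting $X$ along the level spheres near the minimum.

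Add to an element of $\mathcal L_j$ a field $X$ tangent to the axes. This is again a convex choice. In each tube, the part of the axis between the first and the last zero is a string. We thus obtain a semi-simplicial map to the straight flags, over $F_m$. We show that it is a levelwise equivalence.

On the side of the flags, $f$ is a convex choice once $X$ is given. On the side of the tubes, fix $X$ and a straight flag. The remaining data are three successive contractible choices:
\begin{itemize}
\item the ends of the axes, on the trajectories that continue the strings;
\item the function $f$, subject to the convex condition that on each axis with low ends its minimum is attained exactly at these ends;
\item thin adapted tubes along the axes, as in Step 1 of \S\ref{sec:stab}.
\end{itemize}
Only the existence of $f$ needs proof.

Collapsing the strings of $c_j$ in the spine leaves a tree. So the flow induces no cycle among these strings and the remaining vertices. By (C4), we can make the critical values on each string almost equal, with much larger gaps between different strings and vertices. Inside each string, do the same for $c_{j-1}$ on a smaller scale, and so on. Now put the low ends just below the critical values of their strings, and the high ends just above them. This gives the required $f$.

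Hence $|\mathcal L_\bullet|\simeq|\mathcal C_\bullet|\simeq F_m$.
\end{proof}

The space $F_1(D^n)$ is equivalent to $F_0(S^{n-1}\times I)$. By \cite{Ce}, the latter is equivalent to the pseudo-isotopy space of $S^{n-1}$. This proves Theorem \ref{thm:B}(A).

\subsection{Three-dimensional handlebodies}

We use the following consequences of Hatcher's theorems \cite{H1,H2}. Let $\Sigma$ be a compact orientable surface.
\begin{itemize}
\item The spaces $F_1(D^3)$ and $F_0(\Sigma\times I)$ are contractible. So is the space of surfaces in $\Sigma\times I$ parallel to $\Sigma\times0$.
\item The space of systems of disjoint vertical annuli in $\Sigma\times I$, with prescribed essential lower boundary, is contractible.
\item In a handlebody of genus at least $2$, each component of the space of systems of disjoint essential discs is contractible. In a solid torus, that space is equivalent to the space of finite subsets of a circle of the same cardinality.
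\end{itemize}

Let $V$ be a handlebody of genus $g\ge1$. Let $\mathcal D(V)$ be the topological poset of nonempty systems of disjoint essential discs, with parallel copies allowed. Its realization is contractible. For $g=1$, it is equivalent to that of the poset of nonempty finite subsets of a circle, where any compact family can be coned off locally by adding points. For $g\ge2$, the parallel copies of a disc contribute the contractible poset of nonempty finite subsets of an interval. What remains is the disc complex, which is contractible by McCullough \cite{McC}.

\begin{proof}[Proof of Theorem \ref{thm:B}(B)]
We use induction on $g$. By Proposition \ref{pro:tree}, the spaces $\E(D^3)$ and $\E(\Sigma\times I)$ are contractible. Let $g\ge1$. We shall show that every inclusion $F_p(V)\to\E(V)$ factors, up to equivalence, through a contractible space. By Theorem \ref{thm:A}, this inclusion is surjective on $\pi_k$ for large $p$. So it will follow that $\E(V)$ is weakly contractible.

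\medskip
{\it Step 1} (cuts). Let $f\in\E(V)$, and let $\mu$ be a Riemannian metric. A \emph{cut} of $(f,\mu)$ is a pair $(t,\sigma)$ with the following properties.
\begin{itemize}
\item The number $t$ is a regular value, $V_t=\{f\le t\}$ is connected, and $\{f\ge t\}$ is a collar of $\partial V$.
\item The set $\sigma$ is a nonempty set of saddles in $V_t$. Their unstable manifolds for the ascending gradient flow meet $V_t$ in compact discs, which are essential in $V_t$.
\end{itemize}
Write $(t,\sigma)<(t',\sigma')$ if $t<t'$ and $\sigma\supseteq\sigma'$. Let $\mathcal Q_\bullet$ be the semi-simplicial space of pairs $(f,\mu)$ with chains of cuts. Let $\mathcal Q_\bullet^p$ be its part with $f\in F_p(V)$.

\medskip
{\it Step 2} ($|\mathcal Q^p_\bullet|\to F_p(V)$ is an equivalence). The spine is now a connected graph with first Betti number $g$. Call a set of critical points a \emph{core} if it contains the lower ends of the separatrices of its saddles, and spans a connected subgraph containing all cycles.

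A cut determines a pair $(P,\sigma)$, where $P$ is the core formed by the critical points below $t$. The set $\sigma$ consists of saddles that are maximal in $P$ for the flow order, and whose removal does not split off a tree. Conversely, fix the gradient field and a weakly increasing chain of such pairs. By (C4), the functions, metrics and levels realizing this chain form a nonempty convex set. So we may replace cuts by the pairs $(P,\sigma)$. These pairs persist under perturbation of the field.

Let $\Lambda$ be the smallest connected subgraph of the spine containing all cycles. There is a smallest core $P_0$, consisting of the vertices of $\Lambda$ and everything below them. The set $\sigma_0$ of maximal elements of $P_0$ is nonempty. It consists of saddles both of whose separatrices lie in $\Lambda$, so $(P_0,\sigma_0)$ is one of our pairs.

For any other pair $(P,\sigma)$, the saddles of $\sigma$ lie in $\Lambda$ and are maximal in $P\supseteq P_0$. Hence $\sigma\subseteq\sigma_0$. So the poset of pairs has a least element, and (C1) gives the claim.

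\medskip
{\it Step 3} ($|\mathcal Q_\bullet|$ is contractible). Consider a chain $(t_0,\sigma_0)<\dots<(t_j,\sigma_j)$. A saddle in $\sigma_i$ has a disc in $V_{t_i}$. Extend all these discs, disjointly, by vertical annuli through the remaining collars up to $\partial V$. This is a contractible choice, and it is compatible with the face maps. It defines a semi-simplicial map to the nerve of $\mathcal D(V)$. We show that this map is a levelwise equivalence.

Fix the flag of disc systems. The surfaces $\partial V_{t_i}$ are parallel to $\partial V$ and meet each disc in one circle. They, and the numbers $t_i$, are a contractible choice. It remains to choose $(f,\mu)$ on the collars and on $V_{t_0}$.

In the collar between $t_i$ and $t_{i+1}$, the annuli belonging to $\sigma_{i+1}$ must be invariant under the flow. Make $(f,\mu)$ a product near them, and cut along them. The space of choices is then equivalent to a product of spaces $\E(\Sigma\times I)$, which is contractible. The outermost collar is treated in the same way, with no annuli.

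On $V_{t_0}$, the saddles of $\sigma_0$ are maximal for the flow order. So we may raise them above all the other critical points, keeping the gradient field fixed. Choose a regular level between them and the other critical points. The sublevel set is a shrunken copy of $V_{t_0}$ cut along the discs. This copy, and the function above it, are a contractible choice by the facts listed at the start of this subsection.

The discs are essential, so each component $V'$ of the sublevel set is a handlebody of genus less than $g$. The remaining choice is $\prod\E(V')$, which is contractible by induction.

Thus $|\mathcal Q_\bullet|\simeq|\mathcal D(V)|$ is contractible. The required factorization is
$$F_p(V)\simeq|\mathcal Q^p_\bullet|\longrightarrow|\mathcal Q_\bullet|\longrightarrow\E(V).$$
Finally, by Step 4 of \S\ref{sec:split}, the homotopy fibres of $d\colon F_p(V)\to\F_p(V)$ have the same homotopy groups as $\E(V)$ in degrees at most $k$. So they are $k$-connected for $p\ge8k+16$.
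\end{proof}

\end{document}
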